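\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\allowdisplaybreaks[4]

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\X}{\vk X}
\newcommand{\Y}{\vk Y}
\newcommand{\x}{\vk x}
\newcommand{\y}{\vk y}
\newcommand{\z}{\vk z}
\newcommand{\uu}{\vk u}
\newcommand{\nul}{\vk 0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
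\newcommand{\nn}{\mathbf n}

\begin{document}

\title[Simultaneous ruin in multidimensional L\'evy risk models]
{Universal Bounds and an Exact Formula for the Simultaneous Ruin Probability
in Multidimensional L\'evy Risk Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} For one portfolio with L\'evy claims, the finite-time ruin
probability is given by the formula of Tak\'acs. We obtain its counterpart for the
simultaneous ruin of $d$ portfolios with arbitrarily distributed and arbitrarily
dependent claims and non-negatively correlated Brownian perturbations. An explicit
expression in the marginal laws gives the ruin probability up to a factor that
depends only on $d$. Iterating it gives an exact formula, whose relative error
tends to zero uniformly over all models, premium rates, initial capitals and time
horizons. No moment, tail or smoothness condition is needed. Two-sided bounds are
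also proved for negative Brownian correlations and for all associated L\'evy
processes with jumps of both signs, in particular for arbitrary independent
components. Finally, we extend the criteria of Spitzer and Rogozin to the orthant.

\section{Multidimensional L\'evy Risk Model}

Let the surplus of an insurance portfolio be $u-X(t)$, where $u>0$ is the initial
capital and the net loss $X$ is a L\'evy process without negative jumps. If $X(s)$
has a sufficiently regular density $f_s$, then
\begin{equation}\label{takacs}
\pk{\sup_{t\in[0,T]}X(t)>u}=\pk{X(T)>u}
+\int_0^T\frac{\E{X(T-s)^-}}{T-s}\,f_s(u)\,\td s ,
\end{equation}
where $x^-=\max(-x,0)$; see \cite{Tak,MPP}. This one formula covers light and heavy
tails and every premium rate, capital and horizon.

For $d$ portfolios the net loss is a L\'evy process $\X=(X_1,\dots,X_d)$ with
$\X(0)=\nul$. We denote its Gaussian covariance matrix by $\Sigma$ and its L\'evy
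measure by $\Pi$. The premiums are part of the drift, which is arbitrary.
Inequalities between vectors are componentwise, and $K=[0,\infty)^d$. The
simultaneous ruin probability and its non-strict version are
\[
\psi(\uu,T)=\pk{\exists_{t\in[0,T]}:\X(t)>\uu},\qquad
\bar\psi(\uu,T)=\pk{\exists_{t\in[0,T]}:\X(t)\ge\uu}.
\]

D\c{e}bicki, Hashorva and Michna \cite{DHM} studied two cases with $d=2$. For
correlated Brownian motions they compared $\psi(\uu,T)$ with $\pk{\X(T)>\uu}$ and
found its asymptotics for large capitals. For one-sided L\'evy processes they gave
exact formulas when both portfolios share the same claims. The Brownian comparison
was extended to higher dimensions in \cite{KW,DHK,Kri}. Its constant grows
exponentially with the horizon when the premiums are positive. Outside special
structures such as proportional claims \cite{APP,DHM}, the known results are mostly
asymptotic, and each class of tails has its own method. See \cite{DHJR} for Brownian
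motion, \cite{PB} for the Cram\'er case and \cite{DF} for regularly varying claims.

Our aim is a counterpart of \eqref{takacs} that holds in every dimension and in all
these regimes at once. Throughout we assume that
\begin{equation}\label{ass}
\Pi\text{ is concentrated on }K\cup(-K),\qquad
\pk{\vk N\ge\nul}\ge\beta>0\ \text{ for }\vk N\sim N(\nul,\Sigma).
\end{equation}
The first condition says that no jump raises one component and lowers another. It
holds for claims with any dependence structure, and for independent components with
any jumps. The second holds for some $\beta$ whenever $\Sigma$ is non-singular.

We call $\X$ \emph{spectrally positive} if $\Pi$ is concentrated on $K$. We call it
\emph{associated} if \eqref{ass} holds and $\Sigma_{ij}\ge0$ for all $i,j$. In this
case decreasing events that depend on finitely many $\X(t)$ are positively
correlated, and we take $\beta=2^{-d}$. These are exactly the L\'evy processes that
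are associated in the usual sense, see \cite{BBM}. Set
\[
\gamma=12^{-d}\beta,\qquad \ve=\gamma/2400 .
\]
The letter $C$ denotes finite positive constants that depend only on $d$ and
$\beta$. For associated processes they thus depend only on $d$.

We start with the most basic question, namely when simultaneous ruin is certain. Let
$I_0(a,T)=\int_a^T\pk{\X(t)>\nul}\,\td t/t$.

\begin{prop}\label{P1}
i) For any $T\in(0,\infty]$, with the convention $\infty/\infty=1$,
\[
\frac{I_0(0,T)}{9+I_0(0,T)}\le\psi(\nul,T)\le\frac3\gamma\,I_0(0,T).
\]
In particular, $\X$ enters $(0,\infty)^d$ immediately if and only if
$I_0(0,1)=\infty$.\\
ii) If $I_0(1,\infty)=\infty$, then $\psi(\uu,\infty)=1$ for all $\uu$. Otherwise
$\psi(\uu,\infty)\to0$ as $|\uu|\to\infty$ in $K$.
\end{prop}

For $d=1$ these are the criteria of Rogozin and Spitzer, see \cite[Ch.~VI]{Ber}.

For positive capitals, ruin may be a rare event. Theorem \ref{T1} determines its
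probability up to the factor $C$ for every spectrally positive process. Theorem
\ref{T2} turns this estimate into an exact formula with a universal relative error.
Theorem \ref{T3} gives two-sided bounds when there are jumps of both signs. Bounds
with universal constants for the distribution function of a one-dimensional supremum
were obtained in \cite{KMR}. For Markov chains, \cite{BPP} determines hitting
probabilities up to a factor 2 by a capacity, that is, by an optimisation over all
measures on the target set. Our results supply explicit measures on the orthant, so
no such optimisation is left.

The paper is organised as follows. Section 2 contains the main results and Section 3
treats two-sided jumps. The proofs are given in Section 4.

\section{Main results}

In this section $\X$ is spectrally positive and $T<\infty$. Call the index $i$
\emph{active} if $X_i$ is not non-decreasing. Sums over $i$ below run over the
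active indices. Let $\Psi_i(\lambda)=\ln\E{e^{-\lambda X_i(1)}}$, let $\Phi_i(q)$ be
the largest root of Lundberg's equation $\Psi_i(\lambda)=q$, and put
\[
\sigma_i(r)=1/\Phi_i(1/r),\qquad r>0 .
\]
By Kendall's identity, $\sigma_i(r)/r$ is the mean of the weight $\E{X_i(t)^-}/t$
from \eqref{takacs} over an exponential horizon $t$ with mean $r$.

In dimension one this weight is evaluated at the remaining time. In higher
dimensions it must be evaluated at an effective horizon that depends on the deficits
of all portfolios. Indeed, a portfolio that has just recovered needs to stay solvent
only as long as the others are likely to remain insolvent. For $\z\in K$ set
\[
p(\z,t)=\pk{\z+\X(t)\in K},\qquad I(\z,r,T)=\int_r^Tp(\z,t)\frac{\td t}t ,
\]
with $I=0$ for $r\ge T$. On the face $F_i=\{\z\in K:z_i=0\}$ define
\begin{equation}\label{weight}
w_i(\z,T)=\sup_{r>0}\frac{\sigma_i(r)}r\,g\bigl(I(\z,r,T)\bigr)\in(0,\infty],
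\end{equation}
where $g$ is one of the two functions
\[
g_0(x)=\II(x\le\ve),\qquad g_1(x)=e^{-x/\ve},
\]
and $\II$ is the indicator function. For $g=g_0$ the weight is $\sigma_i(r)/r$ at
the smallest $r$ with $I(\z,r,T)\le\ve$.

Let $L_i^a(\td s)$ be the local time (occupation density) of $X_i$ at level $a$. If
$X_i$ has bounded variation and drift $-c_i$, it puts mass $1/c_i$ at each $s\ge0$
with $X_i(s)=a$. For $\x\in\R^d$, $\Y=\x+\X$ and measurable $h\ge0$ on
$K\times[0,\infty)$ define
\begin{align*}
\cG h(\x,T)={}&\E{h(\Y(T),0);\,\Y(T)\in K}\\
&+\sum_i\E{\int_{[0,T]}\II(\Y(s)\in F_i)\,(w_ih)(\Y(s),T-s)\,L_i^{-x_i}(\td s)},
\end{align*}
and put $\Lambda(\uu,T)=\cG1(-\uu,T)$. Local times are used only to avoid assuming
densities. If $\X(s)$ has density $f_s$ for $s>0$, then by the occupation formula,
for almost all $\uu$,
\begin{equation}\label{Lam}
\Lambda(\uu,T)=\pk{\X(T)>\uu}
+\sum_i\int_0^T\int_{F_i}w_i(\z,T-s)\,f_s(\uu+\z)\,\td\z\,\td s .
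\end{equation}

\begin{theo}\label{T1}
Let $g=g_0$, or let $\X$ be associated and $g=g_1$. With $B=5\cdot10^5d$ we have,
for all $\uu\in\R^d$ and $T\ge0$,
\[
C^{-1}\psi(\uu,T)\le\Lambda(\uu,T)\le\tfrac12B\,\bar\psi(\uu,T).
\]
\end{theo}

Call $\uu$ \emph{regular} if $\psi(\uu,T)=\bar\psi(\uu,T)$. Since
$\bar\psi(\uu,T)\le\psi(\uu-\eta\vk1,T)$ for $\eta>0$, all but countably many points
of each line parallel to $\vk1=(1,\dots,1)$ are regular. At the remaining points
$\psi$ is the limit of its values at $\uu+\eta\vk1$ as $\eta\downarrow0$. If
$\Sigma$ is non-singular and $T>0$, every $\uu$ is regular. Indeed, then $\X(T)$ has
a density, and $\pk{\X(t)>\nul}$ has a positive limit as $t\downarrow0$, so
Proposition \ref{P1} i) applies.

The iterates of $\cG$ remove the constants in Theorem \ref{T1}. Define
\begin{equation}\label{psin}
\psi_n(\uu,T)=\sum_{k=1}^n(-1)^{k+1}\binom nk B^{-k}\,\cG^k1(-\uu,T).
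\end{equation}
The coefficients depend only on $n$ and $d$, and $\psi_1=\Lambda/B$.

\begin{theo}\label{T2}
Let $\uu$ be regular.\\
i) Under the assumptions of Theorem \ref{T1},
$\psi(\uu,T)=\lim_{n\to\infty}\psi_n(\uu,T)$.\\
ii) If $\X$ is associated and $g=g_1$, then for all $n\ge2$
\[
|\psi_n(\uu,T)-\psi(\uu,T)|\le\frac{C}{(\ln n)^{1/3}}\,\psi(\uu,T),
\]
where $C$ depends only on $d$.
\end{theo}

\begin{remark}
i) Because the relative error is uniform, limits can be taken term by term. Consider
any sequence of associated spectrally positive processes in $\R^d$, horizons and
regular capitals. Suppose that for some normalising sequence $v$ and every $k$ we
have $\cG^k1(-\uu,T)/v\to m_k<\infty$. Then Theorems \ref{T1} and \ref{T2} give
\[
\frac{\psi(\uu,T)}v\to\lim_{n\to\infty}\sum_{k=1}^n(-1)^{k+1}\binom nkB^{-k}m_k ,
\]
and the limit is positive if $m_1>0$. No separate localisation or double-sum
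estimate is needed.\\
ii) Let $A$ be an $m\times d$ matrix with non-negative entries and $\vk c\in\R^m$.
Then $A\X(t)-\vk ct$ inherits our assumptions. Hence all results apply, with $m$ in
place of $d$, to reinsurance networks and to ruin rules that allow capital transfers
and are given by $m$ such inequalities.\\
iii) The constants are large and the rate is slow, and we have not tried to optimise
them. What matters here is that they do not depend on the model.
\end{remark}

\begin{example}
Let $\X(t)=\vk Z(t)-\vk ct$, where $\vk c>\nul$ and $\vk Z$ is any driftless
subordinator in $\R^d$. This covers compound Poisson claims with common shocks and
multivariate gamma processes. Then $c_i-\E{Z_i(1)}\le w_i\le c_i$. For fixed positive
safety loadings the weights are thus of constant order, and a two-sided bound with
constants depending on the loadings is elementary. The weights \eqref{weight} keep
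the bound valid when the loadings are small, zero or negative, when means are
infinite, and when a Brownian or spectrally positive stable perturbation is added.
\end{example}

\begin{example}
Let $\X(t)=\vk W(t)-\vk ct$, where $\vk W$ is a Brownian motion with non-singular
$\Sigma$ and $\Sigma_{ii}=1$. Then \eqref{Lam} holds for all $\uu$, and
$2\sigma_i(r)/r=c_i+\sqrt{c_i^2+2/r}$. Set
$\varrho=\varrho(\z)=\min_{j:c_j>0}(1+c_jz_j)/c_j^2$, with $\min\emptyset=\infty$.
We have $p(\z,t)\ge\pk{\vk W(1)\ge\vk1}$ for $t\le\varrho$, and
$p(\z,t)\le e^{-t/(8\varrho)}$ for $t\ge2\varrho$. So for $g=g_0$ the effective
horizon is of order $T\wedge\varrho$. Hence $\psi(\uu,T)$ is comparable to
\[
\pk{\X(T)>\uu}+\sum_{i=1}^d\int_0^T\!\!\int_{F_i}
\Bigl(c_i+\sqrt{c_i^2+\tfrac2{(T-s)\wedge\varrho(\z)}}\Bigr)f_s(\uu+\z)\,\td\z\,\td s,
\]
with constants depending only on $\Sigma$. Unlike those in \cite{DHM}, they do not
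depend on $\vk c$ or $T$.
\end{example}

\section{Portfolios with two-sided L\'evy risk processes}

Now let $\X$ be any associated L\'evy process. It may leave the orthant by a jump,
and its components need not have local times. We therefore monitor it on a grid of
mesh $\delta>0$ and prove bounds that do not depend on $\delta$.

For $\z\in K$ and an integer $m\ge0$, let $r(\z,m)$ be the smallest integer $r\ge0$
such that $\sum_{k=r+1}^mp(\z,k\delta)/(k+1)\le\ve$. Put
$\ell(\z,m)=\min(m,4r(\z,m)+4)$ and
\[
w(\z,m)=\max_{1\le i\le d}\pk{z_i+X_i(k\delta)<0\text{ for all }1\le k\le\ell(\z,m)} .
\]
Only one-dimensional survival probabilities appear here, and Spitzer's identity
expresses them through the marginal laws. Define
\[
\Lambda_\delta(\uu,n)=\sum_{k=0}^n\E{w(\X(k\delta)-\uu,n-k);\,\X(k\delta)\ge\uu}.
\]

\begin{theo}\label{T3}
There is a constant $C$, depending only on $d$, such that for every associated
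L\'evy process and all $\delta>0$, $n\ge0$ and $\uu\in\R^d$
\[
\tfrac12\Lambda_\delta(\uu,n)\le\pk{\exists_{0\le k\le n}:\X(k\delta)\ge\uu}
\le C\Lambda_\delta(\uu,n).
\]
Consequently, for $T>0$ and regular $\uu$, all limit points of
$\Lambda_{T/n}(\uu,n)$ lie between $\psi(\uu,T)/C$ and $2\psi(\uu,T)$.
\end{theo}

\begin{example}
Let $X_1,\dots,X_d$ be arbitrary independent L\'evy processes. Then $p$ factorises,
and Theorem \ref{T3} involves one-dimensional quantities only. By Proposition
\ref{P1}, simultaneous ruin is certain for all capitals if and only if
\[
\int_1^\infty\prod_{i=1}^d\pk{X_i(t)>0}\frac{\td t}t=\infty .
\]
For a Cauchy process with skewness parameter in $(-1,0)$, $\pk{X_i(t)>0}$ is of
order $1/\ln t$. Each such portfolio is ruined almost surely. Yet two independent
ones with large capitals are unlikely ever to be ruined simultaneously.
\end{example}

\begin{example}
The condition on $\Pi$ in \eqref{ass} cannot be dropped from Proposition \ref{P1}.
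Let $\X=(V+U,V-U)$, where $V$ is a Brownian motion and $U$ is an independent
symmetric $\alpha$-stable process with $1<\alpha<2$. Then
$\pk{\X(t)>\nul}=O(t^{1/2-1/\alpha})$, so $I_0(1,\infty)<\infty$. But $U$ vanishes
at arbitrarily large times, which are independent of $V$. Hence
$\psi(\uu,\infty)\ge1/2$ for all $\uu$.
\end{example}

\section{Proofs}

The plan is the same for Theorems \ref{T1} and \ref{T3}. We first show that the
weights are at most a constant times the rate of leaving $K$ for a long time. A
last-exit decomposition then bounds $\Lambda$ from above. For the converse, by the
Markov property it suffices to show that $\Lambda\ge1/C$ when the process starts
inside $K$. For this we select a late visit to $K$ at random. We then dominate the
law of the next exit by interchanging the order of two pieces of the path.

To treat continuous and discrete time together, let $\delta\ge0$ and
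$\bar t=t+\delta$. If $\delta=0$, let $\TT=[0,\infty)$ and $\mu(\td t)=\td t/t$. If
$\delta>0$, let $\TT=\{0,\delta,2\delta,\dots\}$ and $\mu(\{k\delta\})=1/(k+1)$. In
both cases write
\[
I(\z,a,T)=\int_{(a,T]}p(\z,t)\,\mu(\td t).
\]
The case $\delta>0$ is needed only for Theorem \ref{T3}. We denote by $(\cF_t)$ the
usual filtration of $\X$.

\subsection{Proof of Proposition \ref{P1}}
We need three lemmas. The first says that a bridge of $\X$ lies above its chord with
probability bounded from below.

\begin{lem}\label{chord}
For $t>0$ and $\theta\in[1/4,3/4]$ we have almost surely
\[
\pk{\X(\theta t)\ge\theta\X(t)\mid\X(t)}\ge\gamma .
\]
\end{lem}

\begin{proof}
Let $\vk W$ be the Gaussian part of $\X$, and let $\vk\Delta_k$ be the sizes of the
jumps in $[0,t]$. Given the sizes, the jump times $U_k$ are independent and uniform
on $[0,t]$. We condition on $\vk W(t)$ and $(\vk\Delta_k)$, which together determine
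$\X(t)$. The drift and the compensators cancel, so
\[
\X(\theta t)-\theta\X(t)=\bigl(\vk W(\theta t)-\theta\vk W(t)\bigr)+\vk V,\qquad
\vk V=\sum_k\vk\Delta_k\bigl(\II(U_k\le\theta t)-\theta\bigr).
\]
The series converges conditionally in $L^4$ because $\sum|\vk\Delta_k|^2<\infty$.
The first term has law $N(\nul,\theta(1-\theta)t\Sigma)$ and is independent of
$\vk W(t)$ and of the jumps. It lies in $K$ with probability at least $\beta$.

Since $\theta(1-\theta)>1/6$, the summands of $V_i$ have non-positive fourth
cumulants. Thus the conditional moments $m_j$ of $|V_i|$ satisfy $m_4\le3m_2^2$.
Moreover $V_i$ is centred. If $m_2>0$, the inequalities of Cauchy--Schwarz and
H\"older show that $V_i>0$ with probability at least
\[
\frac{m_1^2}{4m_2}\ge\frac{m_2^2}{4m_4}\ge\frac1{12}.
\]
If $m_2=0$, then $V_i=0$. By \eqref{ass}, all components of $\vk V$ are
non-decreasing functions of the independent variables $\pm\II(U_k\le\theta t)$,
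where the sign is that of $\vk\Delta_k$. By Harris' inequality, $\vk V\in K$ with
conditional probability at least $12^{-d}$.
\end{proof}

The next lemma is L\'evy's maximal inequality run backwards in time.

\begin{lem}\label{rev}
For $\z\in K$, $a\ge0$ and $T\le\infty$
\[
\pk{\exists_{t\in\TT\cap[4\bar a,T],\,t>0}:\z+\X(t)\in K}\le\frac3\gamma I(\z,a,T).
\]
The same holds if $K$ is replaced by its interior, both on the left and in $p$.
\end{lem}

\begin{proof}
First restrict $t$ to a finite set, and let $\zeta$ be the last time in this set at
which $\z+\X\in K$. Suppose that $\zeta=t$, $v\in[t/4,3t/4]$ and
$\X(v)\ge(v/t)\X(t)$. Then $\z+\X(v)\in K$ by convexity. Given $\X(t)$, the event
$\{\zeta=t\}$ is independent of $\X(v)$. Hence Lemma \ref{chord} gives
\[
\pk{\zeta=t,\ \z+\X(v)\in K}\ge\gamma\,\pk{\zeta=t}.
\]
Integrate against $\mu(\td v)$ and sum over $t$. Since
$\mu([t/4,3t/4]\cap(a,T])\ge1/3$, the bound follows for finite sets of times, and
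hence for countable ones. The same argument works for the open orthant, where by
right-continuity countably many times suffice.

For the closed orthant and $\delta=0$, let first $a>0$ and $T<\infty$. Apply the
bound for countable sets to $\z+\eta\vk1$ and let $\eta\downarrow0$. The cases $a=0$
and $T=\infty$ follow by monotone convergence.
\end{proof}

The third lemma holds for every L\'evy process. Its first inequality is a weak form
of the maximal correlation bound of Dembo, Kagan and Shepp \cite{DKS}.

\begin{lem}\label{mix}
Let $E\subset\R^d$ be a Borel set and $p(t)=\pk{\X(t)\in E}$. For $0\le s\le v$ with
$v>0$
\begin{equation}\label{dks}
\bigl\|\pk{\X(v)\in E\mid\cF_s}-p(v)\bigr\|_2\le\sqrt{2s\,p(v)/v}.
\end{equation}
If $J=\int_{[a,T]}p\,\td\mu<\infty$ and $A\ge1$, then
\begin{equation}\label{schur}
\iint_{t,v\in[a,T],\ \bar v\ge A\bar t}\sqrt{p(t)p(v)\,\bar t/\bar v}\;
\mu(\td t)\mu(\td v)\le\frac{3J}{\sqrt A}.
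\end{equation}
Moreover, for $\delta=0$ the variable $O=\int_a^T\II(\X(t)\in E)\,\td t/t$ has mean
$J$ and variance at most $9J$.
\end{lem}

\begin{proof}
For $s>0$ the interval $[0,v]$ contains $\lfloor v/s\rfloor\ge v/(2s)$ disjoint
blocks of length $s$. Take the conditional means of $\II(\X(v)\in E)-p(v)$ given the
increment over a single block. They are orthogonal and have the same law, so
Bessel's inequality gives \eqref{dks}.

The integral of $\II(\bar v\ge A\bar t)\sqrt{\bar t/\bar v}$ with respect to $\mu$
in either variable is at most $3/\sqrt A$. Together with
$2\sqrt{p(t)p(v)}\le p(t)+p(v)$ this gives \eqref{schur}. By \eqref{dks}, the
covariance of the indicators at times $t<v$ is at most $\sqrt{2p(t)p(v)t/v}$. So the
variance of $O$ is at most $6\sqrt2J\le9J$.
\end{proof}

We now prove the proposition. For $0<a<T<\infty$, the second moment inequality and
Lemma \ref{mix} give
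\begin{equation}\label{second}
\pk{\exists_{t\in[a,T]}:\X(t)>\nul}\ge\frac{I_0(a,T)}{9+I_0(a,T)}.
\end{equation}
Passing to the limit and using Lemma \ref{rev} proves i).

If $I_0(1,\infty)=\infty$, then by \eqref{second} almost surely $\X(t)>\nul$ for
arbitrarily large $t$. Also, given $\uu$, we have $\pk{\X(s)>\uu}>0$ for some $s$.
Apply the first fact to the increments after time $s$. We find that with positive
probability $\X(t)>\uu$ for arbitrarily large $t$. By the Hewitt--Savage law this
probability is one. If $I_0(1,\infty)<\infty$, then by Lemma \ref{rev} the set
$\{t:\X(t)>\nul\}$ is almost surely bounded. Hence $\X$ is bounded on this set, and
ii) follows. \qed

\subsection{Proof of Theorem \ref{T1}}
We begin with the selection of a late visit. Fix $\vt>0$ and $\alpha\in(0,1)$, and
set
\begin{equation}\label{MM}
M=\bigl\lceil2e^{(\vt+5)/\alpha}\bigr\rceil,\qquad
M'=M\bigl\lceil48/(\alpha\vt)\bigr\rceil^2 .
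\end{equation}
Let $\x\in K$, $T\in\TT$ and $\Y=\x+\X$. If $\delta=0$, assume that $\x>\nul$ and
$T>0$, so that $I(\x,0,T)=\infty$. If $\delta>0$, assume that $\vt\le4$. In both
cases there is a largest $a\in\TT$ with
\[
J:=\int_{[a,T]}p(\x,t)\,\mu(\td t)\ge\vt/4 .
\]
It satisfies $I(\x,a,T)\le\vt/4$, and $J=\vt/4$ if $\delta=0$. On pairs consisting
of a time $t$ and a path, define the probability measure
\[
\td\QQ=J^{-1}\,\II\bigl(t\in[a,T],\ \Y(t)\in K\bigr)\,\mu(\td t)\,\td\mathbb P .
\]

\begin{lem}\label{select}
i) We have
$\QQ\{M\bar t\le T,\ \Y\in K\text{ on }\TT\cap[t,M\bar t]\}\le\alpha$.\\
ii) Let $S=S_t$ be a random time with values in $\TT\cap[0,M\bar t\wedge T]$. If
$\delta=0$, assume that it is a stopping time for each $t$. Then
\[
\QQ\{I(\Y(S),M'\bar t,T-S)>\vt\}\le\alpha .
\]
\end{lem}

\begin{proof}
Write $p(t)=p(\x,t)$.

i) Consider $\int_{(t,T]}\II(\Y(v)\in K)\,\mu(\td v)$. On the event in question it
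is at least $\ln(M/2)$. By Lemma \ref{mix}, its $\QQ$-mean is at most
\[
\frac1J\iint_{a\le t<v\le T}\Bigl(p(t)p(v)+\sqrt{2p(t)p(v)\,\bar t/\bar v}\Bigr)
\mu(\td t)\mu(\td v)\le\frac\vt4+3\sqrt2 .
\]
Now apply Markov's inequality.

ii) We have $p(\Y(S),h)=\pk{\Y(v)\in K\mid\cF_s}|_{s=S}$ with $v=S+h$. If
$h>M'\bar t\ge S$, then $\bar v\le2\bar h$. Therefore
$I(\Y(S),M'\bar t,T-S)\le\vt/2+2\Delta$, where
\[
\Delta=\int_{(M'\bar t,T]}\Bigl|\pk{\Y(v)\in K\mid\cF_s}\big|_{s=S}-p(v)\Bigr|\,
\mu(\td v).
\]
Use \eqref{dks} at time $M\bar t$, together with optional sampling if $\delta=0$ and
Doob's inequality if $\delta>0$. This shows that the integrand has
$L^2(\mathbb P)$-norm at most $4\sqrt{M\bar t\,p(v)/\bar v}$. By the Cauchy--Schwarz
inequality and \eqref{schur}, the $\QQ$-mean of $\Delta$ is at most
$12\sqrt{M/M'}\le\alpha\vt/4$. Hence $\QQ\{\Delta>\vt/4\}\le\alpha$.
\end{proof}

From now until the proof of Theorem \ref{T3}, $\delta=0$ and $\X$ is spectrally
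positive. We fix an active index $i$, drop it from $\Psi,\Phi,\sigma,L$, and recall
some standard facts.

For $b\ge0$ let $\tau_b=\inf\{t:X_i(t)<-b\}$. By \cite[Ch.~VII]{Ber},
$X_i(\tau_b)=-b$ on $\{\tau_b<\infty\}$, and $\E{e^{-q\tau_b}}=e^{-b\Phi(q)}$ for
$q>0$. In particular
\begin{equation}\label{fast}
\pk{\tau_b\le t}\le e^{1-b/\sigma(t)}.
\end{equation}
Kendall's identity \cite[Cor.~VII.3]{Ber} states that
$t\,\pk{\tau_b\in\td t}\td b=b\,\pk{-X_i(t)\in\td b}\td t$ for $b,t>0$.

The local times $L^a$ are spatially homogeneous additive functionals. The measure
$L^a$ is carried by $\{t:X_i(t)=a\}$, and $\td t=\int_\R L^a(\td t)\,\td a$; see
\cite[Ch.~V]{Ber} and \cite{FP}. Define measures on $[0,\infty)\times\R^d$ by
\[
N^a(\td t,\td\y)=\E{L^a(\td t);\X(t)\in\td\y},\qquad
\kappa_b(\td t,\td\y)=\pk{\tau_b\in\td t,\X(\tau_b)\in\td\y}.
\]
Convolution is commutative, so the strong Markov property at $\tau_b$ gives
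\begin{equation}\label{commute}
N^{a+b}*\kappa_b\le N^a,\qquad N^0*\kappa_b=N^{-b},\qquad a\in\R,\ b>0.
\end{equation}

Finally, we use the exit formula \cite{Mai}. There is a $\sigma$-finite measure
$\nn$ on $\R^d$-valued paths $\vk\omega$ starting at $\nul$ such that for all $a$
and all measurable $H\ge0$
\begin{equation}\label{exit}
\E{\sum_sH\bigl(s,\X(s),\X(s+\cdot)-\X(s)\bigr)}
=\int\nn\bigl(H(s,\y,\cdot)\bigr)\,N^a(\td s,\td\y).
\end{equation}
The sum is over the starting times of the excursions of $X_i$ from $a$. Under $\nn$,
given that the excursion is alive at time $t>0$, the increments after $t$ are
independent of the past and have the law of $\X$. In the bounded variation case
$\nn$ is $c_i$ times the law of $\X$.

The next lemma is the ballot theorem with the other components carried along.

\begin{lem}\label{ballot}
For almost all $t>0$
\[
\nn\bigl(\omega_i<0\text{ on }(0,t],\ \vk\omega(t)\in\td\y\bigr)
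=\frac{y_i^-}t\,\pk{\X(t)\in\td\y}.
\]
\end{lem}

\begin{proof}
Let $\nu(\td t,\td\y)$ be the left-hand side multiplied by $\td t$. There are no
negative jumps. So if $X_i(t)<0$, then $X_i$ has been negative since the start of
its current excursion from $0$. Hence \eqref{exit}, the occupation formula and
\eqref{commute} give
\[
N^0*\nu=\II(y_i<0)\,\pk{\X(t)\in\td\y}\td t=\int_0^\infty N^{-b}\,\td b
=N^0*\int_0^\infty\kappa_b\,\td b .
\]
Integrate $e^{-qt-\langle\vk\theta,\y\rangle}$ against these measures, where
$\vk\theta>\nul$ and $q>\ln\E{e^{-\langle\vk\theta,\X(1)\rangle}}$. The result is
finite and positive, so the transform of $N^0$ can be cancelled. By uniqueness of
Laplace transforms, $\nu=\int_0^\infty\kappa_b\,\td b$.

Now change the measure by the density proportional to
$e^{-\langle\vk\theta,\X(t)\rangle}$ on $\cF_t$. Then $X_i$ remains an active
spectrally positive L\'evy process. Kendall's identity under the new measure reads
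\[
\E{e^{-\langle\vk\theta,\X(\tau_b)\rangle};\tau_b\in\td t}\td b
=\frac bt\,\E{e^{-\langle\vk\theta,\X(t)\rangle};-X_i(t)\in\td b}\td t .
\]
Integrating over $b$ and inverting in $\vk\theta$ completes the proof.
\end{proof}

Put $t_*=1/\Psi(2\Phi(0))\in(0,\infty]$. This is finite only if $X_i$ drifts to
$+\infty$, and then it is the time scale on which the drift takes over.

\begin{lem}\label{oned}
The function $\sigma(t)$ is non-decreasing and $\sigma(t)/t$ is non-increasing. For
finite $t\in(0,t_*]$
\[
\pk{X_i(t)\le-\tfrac12\sigma(t)}\ge\frac1{400},\qquad
\pk{X_i\le-\tfrac14\sigma(t)\text{ on }[t,2t]}\ge e^{-14}.
\]
If $t_*<\infty$, then $\pk{\exists_{t\ge h}:X_i(t)\le0}\le e^{-h/(8t_*)}$ for
$h\ge0$.
\end{lem}

\begin{proof}
By the L\'evy--Khintchine formula, $\varphi(\lambda)=\Psi(\lambda)/\lambda$ is
concave and non-decreasing on $(0,\infty)$. Since $\Phi$ is increasing and
$\sigma(t)/t=\varphi(\Phi(1/t))$, the first claim follows.

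Let $t\le t_*$ and $\lambda=\Phi(1/t)$. Then $\lambda\ge2\Phi(0)$, so
$\varphi(\lambda/2)\ge0$. Concavity gives $\varphi(2\lambda)\le3\varphi(\lambda)$,
that is, $\Psi(2\lambda)\le6/t$. Thus the martingale $Z_s=e^{-\lambda X_i(s)-s/t}$
has mean one and $\E{Z_t^2}\le e^4$. By the Paley--Zygmund inequality,
\[
\pk{X_i(t)\le-\tfrac12\sigma(t)}=\pk{Z_t\ge e^{-1/2}}
\ge(1-e^{-1/2})^2e^{-4}\ge\frac1{400}.
\]
Let $\rho$ be the first time at which $X_i$ exceeds $\sigma(t)/4$. Then
\[
1=\E{Z_{\rho\wedge t}}\le e^{-1/4}+e^2\sqrt{\pk{\rho>t}},
\]
so $\pk{\rho>t}\ge1/1200$. The second bound follows from the independence of
increments and $400\cdot1200<e^{14}$.

If $\lambda_0=\Phi(0)>0$, then $\varphi(\lambda_0)=0$, and concavity gives
$\varphi(\lambda_0/2)\le-\varphi(2\lambda_0)/2$. This means that
$\Psi(\lambda_0/2)\le-1/(8t_*)$. The last claim is the maximal inequality for the
supermartingale $e^{-\lambda_0X_i(t)/2}$, $t\ge h$.
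\end{proof}

\emph{The upper bound for $\Lambda$.} For $\z\in F_i$ put $T'=T\wedge(t_*/2)$ and
\[
e_i(\z,T)=\nn\bigl(\z+\vk\omega\notin K\text{ on }(0,T']\bigr).
\]
We claim that
\begin{equation}\label{escape}
w_i(\z,T)\le12800\,e_i(\z,T).
\end{equation}
By Lemma \ref{ballot}, for almost all $t$
\begin{equation}\label{esc2}
e_i(\z,T)\ge\frac{\sigma(t)}{2t}\,P_t,\qquad
P_t=\pk{X_i(t)\le-\tfrac12\sigma(t),\ \z+\X\notin K\text{ on }[t,T']},
\end{equation}
where the second condition is void if $t>T'$. Fix $r>0$ and write $I=I(\z,r,T)$.

If $8r>t_*$, take $t\in(t_*/2,t_*)$. Then $P_t\ge1/400$ and
$\sigma(t)/t\ge\sigma(r)/(8r)$. Hence $e_i(\z,T)\ge\sigma(r)/(6400r)$.

If $8r\le t_*$, take $t\in(4r,8r)$. Again $\sigma(t)/t\ge\sigma(r)/(8r)$, so it
suffices to show that $P_t\ge g(I)/800$. For $g=g_0$ and $I\le\ve$, Lemmas
\ref{rev} and \ref{oned} give
\[
P_t\ge\frac1{400}-\frac{3\ve}\gamma=\frac1{800}.
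\]
Now let $\X$ be associated and $g=g_1$. Cover $[t,T']$ by the blocks
$[v,2v\wedge T']$ with $v=2^kt\le T'$. By the same two lemmas, $\z+\X$ avoids $K$ on
such a block with probability at least
\[
\max(e^{-14},1-h_v)\ge e^{-28h_v},\qquad h_v=\frac3\gamma I(\z,v/4,2v\wedge T).
\]
We have $\sum_vh_v\le9I/\gamma$. All the events involved are decreasing, so
\[
P_t\ge\frac1{400}e^{-252I/\gamma}\ge\frac{g_1(I)}{400}.
\]
Here association is first applied to $\z+\eta\vk1$, with $0<\eta<\sigma(t)/4$, and
to finite sets of times. One then passes to the limit as in Lemma \ref{rev}. This
proves \eqref{escape}.

Let $\Y=\X-\uu$. By \eqref{exit} and \eqref{escape}, the $i$th term of
$\Lambda(\uu,T)$ is at most $12800$ times the mean number of times $s\le T$ such
that
\[
\Y(s)\in F_i\quad\text{and}\quad\Y\notin K\text{ on }(s,T\wedge(s+t_*/2)].
\]
These times are zeros of $Y_i$, and any two of them are more than $t_*/2$ apart.
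None precedes the first entrance time $\zeta$ of $\Y$ into $F_i$, and
$\pk{\zeta\le T}\le\bar\psi(\uu,T)$. If $t_*=\infty$, there is at most one of them.
Otherwise, the strong Markov property at $\zeta$ and Lemma \ref{oned} bound their
mean number by
\[
\bar\psi(\uu,T)\sum_{k\ge0}e^{-k/16}\le17\bar\psi(\uu,T).
\]
Therefore $\Lambda\le(1+217600\,d)\bar\psi\le B\bar\psi/2$.

\smallskip
\emph{The lower bound for $\Lambda$.} We prove a stronger statement, which we also
need for Theorem \ref{T2}. It holds for both choices of $g$ and does not use
association.

\begin{lem}\label{dom}
Let $\x>\nul$, $T>0$ and $g(\vt)>0$. Put
$D=T\wedge\inf\{s\ge t:\Y(s)\notin K\}$ and $M_1=1+\ln(d/\alpha)$. For every
measurable $h$ with values in $[0,1]$
\[
\int h(\Y(D),T-D)\,\td\QQ\le3\alpha+\frac{4MM'M_1}{\vt\,g(\vt)}\,\cG h(\x,T).
\]
\end{lem}

\begin{proof}
There are no negative jumps, so $\Y(D)\in K$. We discard three events, each of
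$\QQ$-probability at most $\alpha$. The first two are those of Lemma \ref{select},
with $S=D\wedge Mt$. The third is that some active $Y_i$ falls below
$Y_i(t)-M_1\sigma_i(Mt)$ within time $Mt$ after $t$. By \eqref{fast} its probability
is at most $de^{1-M_1}=\alpha$. Outside these events
\[
t\le D\le Mt,\qquad I(\Y(D),M'D,T-D)\le\vt .
\]

If $D=T$, then $t\in[T/M,T]$. This case contributes at most
\[
J^{-1}\ln M\cdot\E{h(\Y(T),0);\Y(T)\in K}.
\]

If $D<T$, then $D=t+\tau_b$ for some active $i$, where $b=Y_i(t)$ and $\tau_b$ is
computed from the increments after $t$. Moreover $b\le M_1\sigma_i(MD)$ and
$1/t\le M/D$. For $0<s\le T$ and $\z=\x+\y\in F_i$ set
\[
H_b(s,\y)=\frac Ms\,\II\bigl(b\le M_1\sigma_i(Ms)\bigr)\,
\II\bigl(I(\z,M's,T-s)\le\vt\bigr)\,h(\z,T-s),
\]
and set $H_b=0$ elsewhere. Apply the Markov property at $t$, the occupation formula
and then \eqref{commute}. The contribution of the index $i$ is at most
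\[
\frac1J\int_0^\infty\!\!\int H_b\,\td\bigl(N^{b-x_i}*\kappa_b\bigr)\,\td b
\le\frac1J\int\Bigl(\int_0^\infty H_b\,\td b\Bigr)\td N^{-x_i}.
\]
Taking $r=M's$ in \eqref{weight} and using $\sigma_i(Ms)\le\sigma_i(M's)$, we get
\[
\int_0^\infty H_b(s,\y)\,\td b\le\frac{MM'M_1}{g(\vt)}\,(w_ih)(\z,T-s).
\]
Summing over $i$ and recalling that $J=\vt/4$ proves the lemma.
\end{proof}

Take $h=1$, $\vt=\ve$ and $\alpha=1/8$. We obtain $\cG1(\x,T)\ge1/C$ for all
$\x>\nul$ and $T>0$. For $T=0$ this bound is trivial. Now let $\uu$ be arbitrary,
and let $\zeta$ be the first time in a given finite subset of $[0,T]$ at which
$\X>\uu$. By the Markov property,
\[
\Lambda(\uu,T)\ge\E{\cG1(\X(\zeta)-\uu,T-\zeta);\,\zeta\le T}\ge\pk{\zeta\le T}/C .
\]
Let the finite sets increase to a dense set containing $T$. By right-continuity,
$\pk{\zeta\le T}\to\psi(\uu,T)$. This completes the proof of Theorem \ref{T1}. \qed

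\subsection{Proof of Theorem \ref{T2}}
For $\Y=\x+\X$ consider the random measure on $[0,T]$
\[
\cA(\td s)=\II(\Y(T)\in K)\,\delta_T(\td s)
+\sum_i\II(\Y(s)\in F_i)\,w_i(\Y(s),T-s)\,L_i^{-x_i}(\td s),
\]
where $\delta_T$ is the unit mass at $T$. Let $Z=Z(\x,T)$ be its total mass. We have
$\cG h(\x,T)=\E{\int h(\Y(s),T-s)\,\cA(\td s)}$.

The restriction of $\cA$ to $[s,T]$ is the same functional of the path started at
$\Y(s)$, with horizon $T-s$. So by the strong Markov property and optional
projection, a functional of this restriction may be replaced by its mean given
$\Y(s)$ inside such an integral.

We first show that $Z$ is rarely small once the open orthant has been entered.

\begin{lem}\label{tail}
Let $g=g_1$. For $\x>\nul$, $T\ge0$ and $\eta\in(0,1)$
\[
\pk{Z(\x,T)\le\eta}\le C(\ln(1/\eta))^{-1/3}.
\]
\end{lem}

\begin{proof}
If $T=0$, then $Z\ge1$. Let $T>0$ and $h(\z,v)=\pk{Z(\z,v)\le\eta}$. Then
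\[
\cG h(\x,T)=\E{\int\II\bigl(\cA[s,T]\le\eta\bigr)\,\cA(\td s)}\le\eta,
\]
because the times counted form a terminal interval of $\cA$-mass at most $\eta$. By
the strong Markov property at $D$,
\[
\QQ\{Z\le\eta\}\le\QQ\{\cA[D,T]\le\eta\}=\int h(\Y(D),T-D)\,\td\QQ .
\]
Under $\QQ$ the path has density $O/J$ with respect to $\mathbb P$, where $O$ is as
in Lemma \ref{mix} with $E=K-\x$. That lemma gives
$\E{|O/J-1|}\le3/\sqrt J=6/\sqrt\vt$. Take $\vt=\alpha^{-2}$. Lemma \ref{dom} and
\eqref{MM} then yield
\[
\pk{Z\le\eta}\le9\alpha+\eta\,e^{C_1/\alpha^3}\qquad\text{for all }\alpha\in(0,1),
\]
where $C_1$ depends only on $d$ and $\beta$. Choose $\alpha^3=2C_1/\ln(1/\eta)$. If
this number is not less than one, the claim is trivial.
\end{proof}

Now let $\x=-\uu$ with $\uu$ regular, and let $R$ be the event that $\Y$ visits $K$
in $[0,T]$. Then $\pk R=\psi$, and $Z=0$ outside $R$. Up to a null set, $R$ is the
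event of a visit to the open orthant. Stopping along finite sets of times as before,
Lemma \ref{tail} gives for $g=g_1$
\begin{equation}\label{small}
\pk{R,\ Z\le\eta}\le C(\ln(1/\eta))^{-1/3}\,\psi .
\end{equation}
In particular $Z>0$ almost surely on $R$. The weights are strictly positive, so the
event $\{Z>0\}$ is the same for $g_0$ and $g_1$.

From here on $g$ is as in Theorem \ref{T1}. Iterating the Markov property gives
Kac's formula
\[
\cG^k1(\x,T)=\E{\int_{0\le s_1\le\dots\le s_k\le T}\cA(\td s_1)\cdots\cA(\td s_k)}.
\]
Multiply each atom of $\cA$ by an independent standard exponential variable, and let
$\tilde Z$ be the resulting total mass. The $m$th moment of a standard exponential
variable is $m!$. Hence the multinomial theorem turns Kac's formula into
\[
\cG^k1(\x,T)=\E{\tilde Z^k}/k! .
\]
Theorem \ref{T1} gives $\cG^k1(\x,T)\le(B/2)^k\psi$. Therefore
$\E{e^{\tilde Z/B};R}\le2\psi$.

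Let $\mathcal L_n(y)=\sum_{k=0}^n\binom nk(-y)^k/k!$ be the Laguerre polynomial.
Then \eqref{psin} becomes
\[
\psi-\psi_n=\E{\mathcal L_n(\tilde Z/B);R}.
\]
By \cite[(5.4.1)]{Sze},
$\mathcal L_n(y)=\frac{e^y}{n!}\int_0^\infty e^{-t}t^nJ_0(2\sqrt{yt})\,\td t$. The
Bessel function satisfies $|J_0(s)|\le\min(1,s^{-1/2})$. With Jensen's inequality
this gives
\[
|\mathcal L_n(y)|\le e^y\min\bigl(1,(ny)^{-1/4}\bigr),\qquad y>0 .
\]
Since $\tilde Z>0$ on $R$, part i) follows by dominated convergence.

For ii), note that $\E{e^{-y\tilde Z}\mid\cA}\le1/(1+yZ)$ for $y>0$. Hence
$\pk{\tilde Z\le\eta Z\mid\cA}\le e\eta$ on $\{Z>0\}$. Split the expectation
according to whether $\tilde Z\le\eta^2$ or not, and use \eqref{small}. We obtain
\[
|\psi-\psi_n|\le e\Bigl(C(\ln(1/\eta))^{-1/3}+e\eta\Bigr)\psi
+2\Bigl(\frac B{n\eta^2}\Bigr)^{1/4}\psi .
\]
The choice $\eta=n^{-1/4}$ completes the proof. \qed

\subsection{Proof of Theorem \ref{T3}}
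After a change of the time unit we may take $\delta=1$.

Let $\z\in K$. Suppose that some $z_i+X_i$ is negative at the times
$1,\dots,\ell(\z,m)$, and that $\z+\X$ avoids $K$ at the times
$4r(\z,m)+4,\dots,m$. Then $\z+\X$ avoids $K$ at all the times $1,\dots,m$. Both
events are decreasing, and by Lemma \ref{rev} the second has probability at least
$1/2$. Hence
\[
\pk{\z+\X(k)\notin K\text{ for }1\le k\le m}\ge w(\z,m)/2 .
\]
Decomposing the ruin event according to the last ruin time gives the first
inequality.

For the second inequality we stop at the first ruin time. It then suffices to show
that $\Lambda:=\Lambda_1(-\x,n)\ge1/C$ for all $\x\in K$ and $n\ge0$. Let
$\Y=\x+\X$ and
\[
G(m,\z)=\II(m\le n,\ \z\in K)\,w(\z,n-m),
\]
so that $\Lambda=\sum_m\E{G(m,\Y(m))}$. We use $\QQ$, $M$ and $M'$ with $T=n$,
$\vt=\ve$ and $\alpha=1/8$, and we put $A=4M'+4$.

\smallskip
\emph{Step 1: ladder estimates.} Fix $i$ and write $S_k=X_i(k)$. Let
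$0=\tau_0<\tau_1<\cdots$ be the weak descending ladder epochs of $S$, and set
\[
q(k)=\pk{S_1\le0,\dots,S_k\le0},\qquad V(m)=\sum_{k=0}^mq(k).
\]
By time reversal, $V(m)$ is the mean number of ladder epochs in $[0,m]$. For $b\ge0$
and an integer $R\ge0$ we have
\begin{equation}\label{tanaka}
q(R)\sum_{j=0}^R\pk{S_1>0,\dots,S_j>0,\ b+S_{j+1}<0}
\le\pk{b+S_k<0,\ 1\le k\le R+1}.
\end{equation}
To see this, decompose the event on the right according to the first time $j+1$ at
which $\max_{1\le k\le R+1}S_k$ is attained. The later increments contribute the
factor $q(R-j)\ge q(R)$. Reversing the first $j+1$ increments gives the $j$th event
on the left. This is the reversal used in Tanaka's construction \cite{Tan}.

Call the pair $(i,t)$ \emph{admissible} if
$\pk{\exists_{t<k\le M\bar t}:S_k<0}\ge1/(16d)$. We claim that for admissible pairs
\begin{equation}\label{qV}
V(M\bar t)\le C\,\bar t\,q(A\bar t).
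\end{equation}
The one-dimensional process $-X_i$ satisfies \eqref{ass} with $\gamma=1/24$. Lemma
\ref{rev}, applied to it in continuous time, yields a real $v\in[\bar t/4,M\bar t]$
with
\[
\pk{X_i(v)\le0}\ge c_1:=\frac1{16d\cdot72\ln(4M)} .
\]
For an integer $j\in[A\bar t/2,A\bar t]$ put $k=\lceil2j/v\rceil$. Then
$j/(kv)\in[1/3,1/2]$ and $k\le12A$. Since $\pk{X_i(kv)\le0}\ge c_1^k$, Lemma
\ref{chord} gives $\pk{S_j\le0}\ge c_2:=c_1^{12A}/24$.

The Sparre Andersen identity reads
$\sum_kq(k)s^k=\exp\sum_{k\ge1}s^k\pk{S_k\le0}/k$. Differentiating it, we obtain for
$R=A\bar t$
\[
R\,q(R)=\sum_{j=1}^R\pk{S_j\le0}\,q(R-j)\ge c_2V(R/2)\ge c_2V(M\bar t).
\]
This is \eqref{qV}.

\smallskip
\emph{Step 2: exceptional events.} We discard the following events.
\begin{itemize}
\item[(a)] The event of Lemma \ref{select} i). Its $\QQ$-probability is at most
$1/8$.
\item[(b)] For some $m\le M\bar t\wedge n$ we have $\Y(m)\in K$ and
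$r(\Y(m),n-m)>M'\bar t$. By Lemma \ref{select} ii), this has probability at most
$1/8$.
\item[(c)] For some $i$, the increments of $X_i$ after $t$ have more than
$16dV(M\bar t)$ ladder epochs in $[0,M\bar t]$. By Markov's inequality, this has
probability at most $1/16$.
\item[(d)] For some $i$, the pair $(i,t)$ is not admissible and $X_i(k)<0$ for some
$t<k\le M\bar t$. The event $\{\Y(t)\in K\}$ is increasing, so by association this
has probability at most $1/16$.
\end{itemize}
The remaining event has $\QQ$-probability at least $5/8$.

Let $D$ be the first integer time after $t$ with $\Y(D)\notin K$. Outside (a),
either $D\le M\bar t\wedge n$, or both $D>n$ and $M\bar t>n$. In the second case
$\Y(n)\in K$, and $t$ lies in a set of $\mu$-measure at most $M$. Since
$w(\cdot,0)=1$, this case has $\QQ$-probability at most $M\Lambda/J$.

\smallskip
\emph{Step 3: the exit.} In the first case $Y_i(D)<0$ for some $i$. Let $E_i$ be the
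corresponding part of the remaining event. As $x_i\ge0$ and (d) is excluded, the
pair $(i,t)$ is admissible. Let $m$ be the last time in $[t,D-1]$ at which $Y_i$
attains its minimum over these times. Then $m=t+\tau_k$, with ladder epochs computed
from the increments after $t$, and
\[
k+1\le16dV(M\bar t),\qquad m\le M\bar t\wedge n,\qquad \Y(m)\in K,\qquad
\ell(\Y(m),n-m)\le A\bar t .
\]
After time $m$, the walk $Y_i$ stays strictly above $Y_i(m)$ until it jumps below
zero, which happens within $M\bar t$ steps. For fixed $t$ and $k$ the time
$t+\tau_k$ is a stopping time. By \eqref{tanaka} with $R=A\bar t$, the conditional
probability of this behaviour is at most $G(m,\Y(m))/q(A\bar t)$. Hence \eqref{qV}
gives
\[
J\,\QQ(E_i)\le C\sum_{t\ge0}\sum_{k\ge0}
\frac{\II(k+1\le16dV(M\bar t))}{V(M\bar t)}\,
\E{G(t+\tau_k,\Y(t+\tau_k));\,t+\tau_k\le M\bar t}.
\]
Since $q$ is non-increasing, $t\le m\le M\bar t$ implies
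$V(m)\le V(M\bar t)\le2MV(m)$. So on the event in the expectation, the fraction is
at most $H_k(t+\tau_k)$, where
\[
H_k(m)=\frac{\II(k+1\le32dMV(m))}{V(m)},\qquad\sum_{k\ge0}H_k(m)\le32dM .
\]
Now interchange the two pieces of the path. Running for $t$ steps and then until the
$k$th ladder epoch gives the same law of time and position as running until the
$k$th ladder epoch and then for $t$ steps. In the latter order, different values of
$t$ give different times. Therefore, for each $k$,
\[
\sum_{t\ge0}\E{(H_kG)(t+\tau_k,\Y(t+\tau_k));\,\tau_k<\infty}
\le\sum_{m\ge0}H_k(m)\,\E{G(m,\Y(m))}.
\]
Summing over $k$ gives $J\,\QQ(E_i)\le C\Lambda$. Together with Step 2 this yields
$5/8\le C\Lambda/J$. Since $J\ge\ve/4$, we conclude that $\Lambda\ge1/C$.

Finally, by right-continuity, all limit points of the ruin probabilities on the
grids of mesh $T/n$ lie between $\psi(\uu,T)$ and $\bar\psi(\uu,T)$. This proves the
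last assertion of the theorem. \qed

\end{document}
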